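\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Cb}{\operatorname{Cb}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\ov}[1]{\overline{#1}}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}

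\begin{document}

\title{Presentations of groups in belles paires}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Model Theory, Groups, Pairs, Imaginaries}
\subjclass{03C45}

\begin{abstract}
Let $(M,E)$ be a belle paire of models of a stable theory $T$ which
eliminates imaginaries and does not have the finite cover property. Every
group interpretable in $(M,E)$ is definably isomorphic to a group
$\rho^{-1}(H(E))/\iota(N(E))$, where $\iota\colon N\to V$ and
$\rho\colon V\to H$ are homomorphisms definable in the reduct and
$\rho\iota\colon N\to H$ is a crossed module defined over $E$.

This removes both the hypothesis of moderation and the isogeny from a theorem
of Blossier and Martin-Pizarro, and determines which extensions occur in it.
We also answer their question on moderation, with a non-moderate group in a
pair of totally categorical structures.
\end{abstract}
\maketitle

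\section*{R\'esum\'e en fran\c{c}ais}
Nous d\'ecrivons, \`a isomorphisme d\'efinissable pr\`es, tous les groupes
interpr\'etables dans une belle paire d'une th\'eorie stable sans la
propri\'et\'e de recouvrement fini, ainsi que leurs homomorphismes. Chacun est
un sous-quotient explicite d'un groupe du r\'eduit. Certains ne sont pas
mod\'er\'es.

\section*{Introduction}

A group interpretable in an algebraically closed field $K$ is definably
isomorphic to an algebraic group. Once a proper algebraically closed subfield
$F$ is named, three further constructions become available. One may take the
$F$-rational points of an algebraic group. One may pull them back along a
morphism, which gives for instance the group of matrices with determinant in
$F^*$. Finally, one may divide by a group of $F$-rational points, as in
$K^*/F^*$. We will see that every interpretable group arises by applying these
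constructions once, in this order, and that this has little to do with fields.

The pairs $(K,F)$, studied by Keisler \cite{Ke64}, are the first instance of
Poizat's \emph{belles paires} \cite{Po83}. If $T$ is stable and does not have
the finite cover property, the theory $T_P$ of its belles paires $(M,E)$ is
stable, and types and forking of real tuples are described in terms of $T$
\cite{Po83,BPV}. Quotients are harder to understand. Pillay and Vassiliev
\cite{PV04} showed that new imaginaries appear as soon as $T$ interprets an
infinite group. For algebraically closed fields, Pillay \cite{Pi07} described
them up to interalgebraicity, and Zhu \cite{Zh26} recently deduced from this
description a rank which detects forking.

The closest earlier work is that of Blossier and Martin-Pizarro \cite{BMP}.
They call a type-interpretable group \emph{moderate} if one of its generics
$\alpha$ is algebraic over a real tuple $a$ which is almost $P$-internal and
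independent from $E$ over $\alpha$. By Pillay's results, all groups are
moderate in a pair of algebraically closed fields. Their main theorem
\cite[Th\'eor\`eme 3.5]{BMP} states that a moderate group is isogenous to an
extension of a group $Q(E)$ by a group $U/A(E)$, where $A$, $U$ and $Q$ come
from the reduct. It does not say which extensions occur, and they leave open
whether every group is moderate.

We prove, with no hypothesis on the group, that every interpretable group is
definably isomorphic to
\[
\rho^{-1}(H(E))\,/\,\iota(N(E)),\qquad\text{where}\quad
N\xrightarrow{\ \iota\ }V\xrightarrow{\ \rho\ }H
\]
is a diagram of groups definable in $T$, with $N$, $H$ and $\rho\iota$ defined
over $E$ (Theorem~\ref{T:main}). Definable homomorphisms come from morphisms
of such diagrams (Proposition~\ref{P:hom}). To our knowledge this is new even
for algebraically closed fields. The decomposition of \cite{BMP} follows for
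all type-interpretable groups, without isogeny and with $A(E)$ central in $U$
(Corollary~\ref{C:exact}); if the group is not interpretable, $Q$ must be
allowed to have infinite arity. We also determine the interpretable simple
groups and fields. The last section shows that non-moderate groups exist, and
that the theorem can fail in the presence of the finite cover property.

The main point is that every interpretable group is a quotient of a group with
real universe. Like \cite{BMP}, we use Hrushovski's group configuration, so we
need real representatives for the generics. If these are chosen one at a time,
they only form a configuration over $E$, and the part of the group which lives
in $E$ is lost. Instead we embed independent copies of a whole submodel of the
pair into $E$, and represent an imaginary by the elements which its stabiliser
fixes in the structure generated by these copies. The construction is
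suggested by the map $a\mapsto a\otimes1-1\otimes a$ of descent theory. Morley
sequences over the predicate were used by Ben-Yaacov \cite{BY04} to describe
the types of real tuples in a pair.

\section{Preliminaries}

Throughout, $T$ is a complete stable theory, possibly many-sorted, which
eliminates quantifiers and imaginaries and does not have the finite cover
property. We work in a sufficiently saturated and homogeneous model $(M,E)$ of
$T_P$. Thus $E\preceq M$, and every $T$-type over the union of $E$ and a small
set is realised in $M$. A \emph{model} $M_i$ is a small elementary
substructure of the pair, and $E_i=M_i\cap E$.

The symbols $\tp$, $\dcl$, $\acl$, $\Cb$ and $\ind$ refer to $T$, and the
index $P$ refers to $T_P$. The sets $\dcl_P(A)$ and $\acl_P(A)$ consist of
real elements, while $\ov A$ is the algebraic closure of $A$ in $T_P^{\eq}$. A
real set $A$ is \emph{closed} if $A=\acl_P(A)$. It is \emph{$P$-independent}
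if $A\ind_{E_A}E$, where $E_A=A\cap E$. This holds as soon as $A\ind_eE$ for
some $e\subseteq E_A$, and then $E\cap\acl(A)=\acl(e)$.

Parameters are always allowed. \emph{Definable} means definable in the pair,
and \emph{$T$-definable} means definable in the reduct. A \emph{definable
group} has a real universe, whereas an \emph{interpretable group} lives in
$T_P^{\eq}$. An object \emph{over $E$} is $T$-definable with parameters in
$E$.

\begin{fact}\label{F:pairs}\leavevmode
\begin{enumerate}
\item The theory $T_P$ is stable. Every definable subset of $E^n$ is $X(E)$
for some $X$ over $E$.
\item A $T$-elementary bijection between $P$-independent sets which respects
the predicate is $T_P$-elementary.
\item Closed sets are $P$-independent. If $A$ is $P$-independent, then
$\acl_P(A)=\acl(A)$.
\item Let $A$, $B$ and $C\subseteq A\cap B$ be closed. Then $A\ind^P_CB$ if
and only if $A\ind_{CE}B$ and $E_A\ind_{E_C}E_B$. In this case $A\ind_CB$, and
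$A\cup B$ is $P$-independent.
\item Types in $T_P$ over a closed set $A$ are stationary, that is,
$\ov A=\dcl_P^{\eq}(A)$.
\end{enumerate}
\end{fact}

Items (1) to (4) come from \cite{Po83,BPV,PV04}; see \cite[Section 1]{BMP}.
Item (5), which follows from (2) and (4), is \cite[Corollary 2.3]{Ba24}.

\begin{remark}\label{R:inE}
By (1), definable groups, homomorphisms and actions living in $E$ are the
$E$-points of groups, homomorphisms and actions over $E$. Since $E\preceq M$,
taking $E$-points commutes with images and quotients over $E$.

If a group $\Gamma$ acts definably on a set $X(E)$, the action factors through
a definable surjection $\Gamma\to H(E)$, where $H$ is a group acting on $X$,
over $E$. Indeed, by (1), compactness and elimination of imaginaries, the
permutation induced by $g\in\Gamma$ has a code in $E$ which depends definably
on $g$.
\end{remark}

\begin{lemma}\label{L:dcl}\leavevmode
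\begin{enumerate}
\item For a real set $A$ we have $\Cb(A/E)\subseteq\dcl_P(A)$, so $\dcl_P(A)$
is $P$-independent. If $A$ is $P$-independent, then $\dcl_P(A)=\dcl(A)$.
\item An interpretable set which has a definable finite-to-one map to a real
sort is in definable bijection with a real definable set.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An automorphism of the pair fixing $A$ fixes $\tp(A/E)$, hence its
canonical base. If $A$ is $P$-independent, a $T$-elementary permutation of
$\acl_P(A)=\acl(A)$ over $A$ preserves $\acl(E_A)$, so it is
$T_P$-elementary.

(2) Work over a model $M_0$. Let $s$ be an element of the set and $a$ its
image. By Fact~\ref{F:pairs}(5), $s$ is definable over a finite tuple $b$ from
$\acl_P(M_0a)$. The finite set of conjugates of $b$ over $M_0s$ has a real
code, which is interdefinable with $s$ over $M_0$. Conclude by compactness.
\end{proof}

The next lemma is close to the computation of canonical bases in
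\cite[Section 7]{BPV}.

\begin{lemma}\label{L:transfer}
Suppose that $Y$ and $X\cup Y$ are $P$-independent and that
$C\subseteq\acl(Y)$. If $X\ind_CY$, then $X\ind^P_CY$.
\end{lemma}

\begin{proof}
We may replace $Y$ by $\acl(Y)=\acl_P(Y)$ and $C$ by $\acl_P(C)\subseteq Y$.
From $X\ind_{YE_X}E$ and $X\ind_{CE_X}Y$ we get $X\ind_{CE_X}YE$. As
$C\ind_{E_C}E$, it follows that $XC\ind_{E_XE_C}E$. Hence $A=\acl(XC)$ is
closed, $E_A=\acl(E_XE_C)$ and $A\ind_{CE}Y$. Finally, $E_X\ind_{E_C}C$ and
$E_X\ind_CY$ give $E_A\ind_{E_C}E_Y$. Apply Fact~\ref{F:pairs}(4).
\end{proof}

We use the basic theory of stable groups \cite{Po87} freely. In particular,
the non-generic definable subsets of a group form a translation-invariant
ideal, genericity is a definable condition on the parameters, and a generic
set meets every elementary substructure over which the group is defined. The
following results are due to Hrushovski \cite{Hr86,Hr90}; see also
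\cite[Chapter 5]{Pi96} and \cite[Section 3]{HRK}. As in \cite{BMP,BMPW15}, we
need them for possibly infinite tuples. A \emph{$*$-definable} group is a
type-definable group of possibly infinite arity.

\begin{fact}\label{F:groups}
The following hold in a stable theory which eliminates imaginaries.
\begin{enumerate}
\item A type-definable group is an intersection of definable subgroups of a
definable group. A $*$-definable group embeds in a product of definable
groups.
\item (Group chunk.) Let $p$ be a stationary type, and let $*$ be a
$*$-definable operation on independent pairs of realisations of $p$ which is
associative on independent triples. Suppose that $a$, $b$ and $a*b$ are
pairwise independent realisations of $p$, each definable over the other two.
Then a $*$-definable bijection identifies $p$ with the generic type of a
connected $*$-definable group, and $*$ with its multiplication.
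\item (Group configuration.) Consider six tuples placed at the intersections
of four lines in general position. Suppose that, over a set $B$, each point of
a line is algebraic over the other two, and any three non-collinear points are
independent. Choose one of the lines. Then there is a set $B'\supseteq B$,
independent from the six tuples over $B$, and a $*$-definable group over $B'$
with elements $a$ and $b$, such that $a$, $b$ and $ab$ are respectively
interalgebraic over $B'$ with the three points of that line.
\end{enumerate}
\end{fact}

We also need a form of the stabiliser lemma of \cite{Zi06} and
\cite[Lemme 1.2]{BMPW16}.

\begin{lemma}\label{L:stab}
Let $G_1$ and $G_2$ be groups interpretable over a model $M_0$. Let
$x=(a_1,a_2)$ and $y$ be elements of $G_1\times G_2$ such that $x$, $y$ and
$xy$ are pairwise $T_P$-independent over $M_0$. Suppose that $a_2$ is generic
in $G_2$ over $M_0$ and that $a_2\in\ov{M_0a_1}$. Then there is a definable
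subgroup $S\le G_1\times G_2$ whose projection to $G_2$ has finite index, with
$S\cap(1\times G_2)$ finite. If $a_1$ and $a_2$ are interdefinable over $M_0$,
we may choose $S$ to meet both factors trivially.
\end{lemma}

\begin{proof}
Work in $T_P$ over $M_0$, and let $S_0$ be the left stabiliser of the type of
$x$. Let $x'$ be an independent copy of $x$ over $y$, and put $z=xy$ and
$z'=x'y$. Then $x,z,z'$ are independent, so $s=x'x^{-1}=z'z^{-1}$ is
independent from $x$, and by symmetry from $x'$. Thus $s\in S_0$, and the
second coordinate of $s$ is generic in $G_2$.

If $(1,g_1),\dots,(1,g_k)$ lie in $S_0$, we may take $x$ independent from
them. Then the $g_ia_2$ are conjugates of $a_2$ over $a_1$. So the size of
$S_0\cap(1\times G_2)$ is at most the number of such conjugates, and
symmetrically for the other factor. Since $S_0$ is a directed intersection of
$M_0$-definable subgroups, compactness gives $S$.
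\end{proof}

\begin{remark}\label{R:wreath}
Let $G_1$ be a definable normal subgroup of finite index of $G$, and put
$\Phi=G/G_1$. The Kaloujnine--Krasner embedding \cite{KK} of $G$ in the wreath
product $G_1\wr\Phi=G_1^{\Phi}\rtimes\Phi$ is definable from a transversal.
This will allow us to pass from $G_1$ to $G$.
\end{remark}

\section{Definable groups in the pair}

In this section we obtain an exact form of \cite[Proposition 2.6]{BMP}. We
first note that $E$-points are dense.

\begin{lemma}\label{L:dense}
Let $N$ and $H$ be groups over $E$, and let $V$ be a $T$-definable group.
\begin{enumerate}
\item No proper $T$-definable subgroup of $N$ contains $N(E)$. If
$\rho\colon V\to H$ is a $T$-definable surjective homomorphism, no proper
$T$-definable subgroup of $V$ contains $\rho^{-1}(H(E))$.
\item Every definable homomorphism $j\colon N(E)\to V$ extends to a unique
$T$-definable homomorphism $N\to V$.
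\end{enumerate}
\end{lemma}

\begin{proof}
(1) A $T$-definable subset of $N$ containing $N(E)$ has non-generic
complement. If it is a subgroup, it is therefore $N$. A $T$-definable subgroup
containing $\rho^{-1}(H(E))$ thus maps onto $H$, and it contains $\ker\rho$.

(2) Let $j$ be defined over $M_0$. For $n\in N(E)$ the set $M_0n$ is
$P$-independent, so $j(n)\in\dcl(M_0n)$. By compactness and
Fact~\ref{F:pairs}(1), $j$ is the restriction of a $T$-definable map
$j_0\colon N\to V$. Consider the pairs $(n,v)\in N\times V$ such that
$j_0(nx)=vj_0(x)$ for all $x$ outside a non-generic subset of $N$, in the
sense of $T$. They form a $T$-definable subgroup, which is the graph of a
partial homomorphism extending $j$. By (1) its domain is $N$, and the
extension is unique.
\end{proof}

For the connected component, the next proof follows Pillay's argument for
differential algebraic groups \cite{Pi97}.

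\begin{prop}\label{P:embed}
Every definable group $G$ embeds definably in a $T$-definable group.
\end{prop}

\begin{proof}
Let $G$ be defined over $M_0$. For $a\in G$, let $\hat a$ be the tuple of the
values at $a$ of all $M_0$-definable functions from $G$ to real sorts. It
enumerates $\dcl_P(M_0a)$, so it is $P$-independent. Let $a$ and $b$ be
independent generics of $G^0$ over $M_0$. By Fact~\ref{F:pairs}(4), the tuples
$\hat a$ and $\hat b$ are $T$-independent over $M_0$, and their union is
$P$-independent. Lemma~\ref{L:dcl} gives
$\widehat{ab}\subseteq\dcl(\hat a,\hat b)$. The same holds with $a$, $b$ and
$ab$ permuted. Hence $\hat a*\hat b=\widehat{ab}$ defines a group chunk on
$\tp(\hat a/M_0)$ in $T$; associativity is checked on three independent
generics of $G^0$.

Apply Fact~\ref{F:groups}(2), embed the resulting group in a product of
$T$-definable groups, and project to a large enough finite subproduct $V$. As
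$a$ is a finite tuple, we obtain a definable map $j$ with values in $V$ such
that $j(ab)=j(a)j(b)$ and $j(a)$ is interdefinable with $a$ over $M_0$ in the
pair. By Lemma~\ref{L:stab}, a definable subgroup $G_1$ of finite index, which
we may take normal, embeds definably in $V$. Then $G$ embeds in
$V\wr(G/G_1)$.
\end{proof}

The following is a version of Hrushovski's construction of internal quotients
\cite{Hr86}.

\begin{lemma}\label{L:internal}
Let $\Gamma$ be a group and $f\colon\Gamma\to E^n$ a function, both definable
over $M_0$. There are a group $H_f$ over $E$ and an $M_0$-definable
homomorphism $\pi_f\colon\Gamma\to H_f(E)$ such that
$f(a)\in\dcl_P(M_0,\pi_f(a))$ for every generic $a$ of $\Gamma$ over $M_0$.
\end{lemma}

\begin{proof}
Let $K$ be the $M_0$-definable subgroup of those $k$ such that $f(kx)=f(x)$
outside a non-generic set. Then $Kg=Kg'$ if and only if $f(gx)=f(g'x)$ outside
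a non-generic set. For this it suffices that $f(gx)=f(g'x)$ for all
$x\in\Gamma(M_0)$, hence, by compactness, for all $x$ in some fixed finite
subset of $\Gamma(M_0)$. So the set of right cosets of $K$ is a quotient of a
definable set in $E$, and is in definable bijection with some $X(E)$.
Remark~\ref{R:inE}, applied to the action of $\Gamma$ on the cosets, gives a
homomorphism $\pi_f$ with kernel contained in $K$. As $M_0$ is a model, we may
take $\pi_f$ to be defined over $M_0$.

The coset $Ka$ is definable over $M_0,\pi_f(a)$. It remains to see that
$f(a)=f(a')$ whenever $a'=ka$, with $k\in K$, is also generic over $M_0$. Let
$k'$ be generic in $K$ over $M_0aa'$. Then $a$ is generic over $M_0k'$, and
$a'$ is generic over $M_0,k'k^{-1}$. Hence
$f(a)=f(k'a)=f(k'k^{-1}a')=f(a')$.
\end{proof}

\begin{prop}\label{P:subgroup}
Let $\Gamma$ be a definable subgroup of a $T$-definable group $V_0$. There are
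a group $H$ over $E$, a $T$-definable group $V$ and $T$-definable
homomorphisms $\rho\colon V\to H$ and $p\colon V\to V_0$ such that $\rho$ is
surjective and $p$ restricts to an isomorphism $\rho^{-1}(H(E))\to\Gamma$.

Given a group $H_0$ over $E$ and a definable homomorphism
$\pi_0\colon\Gamma\to H_0(E)$, we may also require that $\pi_0p=r\rho$ on
$\rho^{-1}(H(E))$, for some homomorphism $r\colon H\to H_0$ over $E$.
\end{prop}

In particular, $\Gamma$ has a definable homomorphism to $H(E)$ whose kernel
$p(\ker\rho)$ is $T$-definable.

\begin{proof}
Let everything be defined over $M_0$. Let
$\pi=(\pi_i\colon\Gamma\to H_i(E))_{i\in I}$ consist of $\pi_0$ and of the
homomorphisms $\pi_f$ of Lemma~\ref{L:internal}, for all $f$ defined over
$M_0$. Write $\tilde g=(g,\pi(g))$, and let
$\tilde\Gamma\le V_0\times\prod_iH_i$ be the graph of $\pi$.

Let $a$ be generic in $\Gamma$ over a model $M_1\supseteq M_0$. By
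Lemma~\ref{L:dcl}, every element of $\Cb(M_0a/E)$ is of the form $f(a)$. It
therefore lies in $E\cap\dcl_P(M_0\pi(a))\subseteq\acl(E_0\pi(a))$. Thus
$a\ind_{M_0\pi(a)}E$. Since $a\ind_{M_0E}M_1$ and $M_1\ind_{E_1}E$, we obtain
\begin{equation}\label{E:gen}
M_1a\ind_{E_1\pi(a)}E .
\end{equation}

Let $q$ be the global $T$-type of $\tilde a$, for $a$ realising the global
generic type of $\Gamma^0$. We claim that if
$w=(v,h)\in V_0\times\prod_iH_i(E)$ and $wq=q$, then $w\in\tilde\Gamma$. Take
$M_1$ containing $M_0w$, and $a$ generic in $\Gamma^0$ over $M_1$. Then
$\tilde a$ and $w\tilde a=(va,h\pi(a))$ have the same $T$-type over $M_1$. By
\eqref{E:gen}, the set $M_1\cup\{va\}$ is independent from $E$ over $E_1$ and
$h\pi(a)$. So the $T$-elementary map sending $M_1,\tilde a$ to $M_1,w\tilde a$
is a map between $P$-independent sets which respects the predicate. It is
$T_P$-elementary, whence $w\tilde a\in\tilde\Gamma$, and the claim follows.

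For finite $J\subseteq I$, put $H_J=\prod_{i\in J}H_i$. Let $\Delta$ be a
finite set of $T$-formulas of the form $\varphi(z\cdot x,y)$, where $x$ and
$z$ range over $V_0\times H_J$, and let $q_\Delta$ be the $\Delta$-type in $x$
induced by $q$. Its stabiliser is $T$-definable, and $\tilde g$ fixes it for
all $g\in\Gamma^0$. Hence the orbit $\tilde\Gamma q_\Delta$ is finite. Its
setwise stabiliser $W_\Delta\le V_0\times H_J$ is $T$-definable and contains
the projection of $\tilde\Gamma$.

Suppose that $w\in V_0\times\prod_iH_i(E)$ projects into every $W_\Delta$. For
each $\Delta$, the set of $g\in\Gamma$ with $\tilde gq_\Delta=wq_\Delta$ is
definable and non-empty, and these sets form a directed family. By saturation,
$\tilde gq=wq$ for some $g\in\Gamma$. The claim, applied to $\tilde g^{-1}w$,
gives $w\in\tilde\Gamma$. By compactness, we find a finite $J\ni0$ and a
$T$-definable subgroup $W\le V_0\times H_J$, containing the projection of
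$\tilde\Gamma$, such that every $(v,h)$ in
\[
\Gamma'=W\cap(V_0\times H_J(E))
\]
satisfies $v\in\Gamma$ and $h_0=\pi_0(v)$.

The group $\Gamma'$ projects onto $\Gamma$. Let $L\le H'\le H_J$ be the groups
over $E$ such that $1\times L(E)$ is the kernel of this projection and $H'(E)$
is the image of $\Gamma'$ in $H_J$. Then $L$ is normal in $H'$ and projects
trivially to $H_0$. By Lemma~\ref{L:dense}(1), the group
$W'=W\cap(V_0\times H')$ contains $1\times L$ and projects onto $H'$. Put
$V=W'/(1\times L)$ and $H=H'/L$, and let $p$, $\rho$ and $r$ be induced by the
projections. Since $H'(E)$ maps onto $H(E)$, the group $\rho^{-1}(H(E))$ is
the image of $\Gamma'$ in $V$, which $p$ maps isomorphically onto $\Gamma$.
\end{proof}

\section{Real representatives of imaginaries}\label{S:sharp}

Fix a cardinal $\kappa>|T|$ and a $\kappa$-saturated, strongly
$\kappa$-homogeneous model $M_1$. In this section the letters $A,B,C,R,S,X$
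denote subsets of $M_1^{\eq}$ of size less than $\kappa$. We will attach real
sets to algebraically closed sets of imaginaries, so that algebraicity and
independence in $T_P^{\eq}$ become algebraicity and independence in $T$.

Choose $T$-elementary embeddings $\sigma_n\colon M_1\to E$ over $E_1$, for
$n\ge1$, whose images are $T$-independent over $E_1$. Let $\sigma_0$ be the
identity. Since $M_1\ind_{E_1}E$, the sequence $(\sigma_nM_1)_{n\ge0}$ is a
Morley sequence over $E_1$ in $T$. For $Y\subseteq M_1$, put
\[
Y^+=\bigcup_{n\ge1}\sigma_nY\subseteq E\qquad\text{and}\qquad
Y^\sigma=Y\cup Y^+ .
\]
An enumeration of $Y$ induces one of $Y^\sigma$.

\begin{lemma}\label{L:sigma}\leavevmode
\begin{enumerate}
\item For any real set $X$, the set $X^\sigma$ is $P$-independent and
$\acl_P(X)^\sigma\subseteq\acl(X^\sigma)$.
\item If $R$ is closed, then $R^\sigma\ind_{E_R}E_1$ and
$R^\sigma\ind^P_RM_1$.
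\item If $R$, $S$ and $C\subseteq R\cap S$ are closed and $R\ind^P_CS$, then
$R^\sigma\ind_{C^\sigma}S^\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $e=\Cb(X/E)=\Cb(X/E_1)$. As $(\sigma_nX)_{n\ge1}$ is a Morley sequence
of $\tp(X/E_1)$, we have $e\subseteq\dcl(X^+)$. Hence $X^\sigma\ind_{X^+}E$.
Moreover $\acl_P(X)=\acl(Xe)$, and each $\sigma_n$ fixes $e$.

(2) The sets $\sigma_nR$ are independent over $E_1$, and each is independent
from $E_1$ over $E_R$. This gives the first assertion. As
$R^+\ind_{E_1}M_1$, we get $R^+\ind_RM_1$. The set $R^+\cup M_1$ is
$P$-independent, so Lemma~\ref{L:transfer} applies.

(3) From $R\ind_{CE}S$ and $R\ind_{E_R}E$ we get $R\ind_{CE_R}SE$, hence
$R\ind_{CE_1}S$. Apply each $\sigma_n$. Since the $\sigma_nM_1$ are
independent over $E_1$, it follows that $R^\sigma\ind_{C^\sigma E_1}S^\sigma$,
and by (2) that $R^\sigma\ind_{C^\sigma E_R}S^\sigma$. On the other hand,
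$E_R\ind_{E_C}E_S$ and $S^\sigma\ind_{E_S}E_1$ give $E_R\ind_{E_C}S^\sigma$,
so $E_R\ind_{C^\sigma}S^\sigma$. Conclude by transitivity.
\end{proof}

Let $g\in\Aut(M_1,E_1)$. The maps $\sigma_ng\sigma_n^{-1}$ agree on $E_1$. By
independence and stationarity over $E_1$, their union is a $T$-elementary
permutation of $M_1^\sigma$. Thus $\Aut(M_1,E_1)$ acts by $T$-elementary
permutations on
\[
D=\dcl(M_1^\sigma),
\]
and $g$ sends $X^\sigma$ to $(gX)^\sigma$. In particular, by homogeneity,
$\tp(X^\sigma)$ depends only on $\tp_P(X)$.

\begin{definition}
For $A=\ov A$, let $A^\sharp$ be the set of elements of $D$ which are fixed by
every automorphism of $(M_1,E_1)$ fixing $A$ pointwise.
\end{definition}

For example, if $T$ is a theory of algebraically closed fields and $A$
contains the coset $a+E$, with $a\in M_1$, then $A^\sharp$ contains
$a-\sigma_1a$. This is an element of the coset, and it does not depend on the
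choice of $a$.

\begin{prop}\label{P:sharp}
Let $A$, $B$ and $C$ be algebraically closed in $T_P^{\eq}$, and let $R$ be
closed.
\begin{enumerate}
\item $R^\sigma\subseteq\ov R^{\,\sharp}\subseteq\acl(R^\sigma)$.
\item If $C\subseteq A\cap B$ and $A\ind^P_CB$, then
$A^\sharp\ind_{C^\sharp}B^\sharp$ and $A^\sharp\ind^P_{C^\sharp}B^\sharp$.
\item $A\subseteq\ov{A^\sharp}$.
\item $\ov{AB}^{\,\sharp}\subseteq\acl(A^\sharp B^\sharp)$.
\end{enumerate}
\end{prop}

\begin{proof}
The operation $\sharp$ is increasing, and the first inclusion of (1) is clear.
Let $x\in\ov R^{\,\sharp}$, say $x\in\dcl(S^\sigma)$ with $S\supseteq R$
closed. Choose $g$ fixing $\ov R$ such that $gS\ind^P_RS$. Then $x=gx$ also
lies in $\dcl((gS)^\sigma)$, so $x\in\acl(R^\sigma)$ by
Lemma~\ref{L:sigma}(3).

\medskip\noindent\emph{Claim. If $R$ and $S$ are closed,
$C\subseteq\ov R\cap\ov S$ and $R\ind^P_CS$, then
$R^\sigma\ind_{C^\sharp}S^\sigma$ and $R^\sigma\ind^P_{C^\sharp}S^\sigma$.}

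\smallskip
Let $I=(R_i)_{i<\omega}$ be a Morley sequence of $\tp_P(R/\ov S)$ in $M_1$,
with $R_0=R$. The sequence $I^\sigma=(R_i^\sigma)_{i<\omega}$ is
$T$-indiscernible over $S^\sigma$. It is $T$-independent over $S^\sigma$, by
Lemma~\ref{L:sigma}(3) applied to $\acl_P(SR_i)$ and
$\acl_P(SR_0\dots R_{i-1})$. So its global average type $q$ in $T$ is a
non-forking extension of $\tp(R^\sigma/\acl(S^\sigma))$, and
$\Cb(q)\subseteq\dcl(I^\sigma)\subseteq D$.

Let $g\in\Aut(M_1,E_1)$ fix $C$. Both $I$ and $gI$ are Morley sequences of the
stationary type $\tp_P(R/C)$. Hence there is an infinite sequence $I'$ in
$M_1$ such that the concatenations $II'$ and $(gI)I'$ are both
$T_P$-indiscernible. Their images under $X\mapsto X^\sigma$ are
$T$-indiscernible, so $I^\sigma$ and $g(I^\sigma)$ have the same average type.
Therefore $g$ fixes $\Cb(q)$. We have shown that
\[
\Cb(q)\subseteq C^\sharp\subseteq\ov S^{\,\sharp}\subseteq\acl(S^\sigma),
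\]
so $R^\sigma\ind_{C^\sharp}S^\sigma$. By Lemma~\ref{L:sigma}(1), the sets
$S^\sigma$ and $R^\sigma\cup S^\sigma=(R\cup S)^\sigma$ are $P$-independent.
Lemma~\ref{L:transfer} finishes the proof of the claim.

\medskip
Given $A$ and $B$, choose closed sets $R$ and $S$ in $M_1$ with
\[
A\subseteq\ov R,\qquad B\subseteq\ov S,\qquad R\ind^P_AB,\qquad S\ind^P_BR .
\]
Under the hypothesis of (2) we have $R\ind^P_CS$, so (2) follows from the
claim and (1). For (3), take $A=B=C$. The set $A$ is $T_P$-algebraic over each
of $R^\sigma$ and $S^\sigma$, and these are $T_P$-independent over $A^\sharp$.

For (4), put $Z=\ov{AB}^{\,\sharp}$. By (1) and Lemma~\ref{L:sigma}(1), we
have $Z\subseteq\acl(R^\sigma S^\sigma)$. By (2) applied to $\ov S$ and
$\ov{RB}$ over $B$, we have $S^\sigma\ind_{B^\sharp}R^\sigma Z$. So
$Z\subseteq\acl(R^\sigma B^\sharp)$. By (2) applied to $\ov R$ and $\ov{AB}$
over $A$, we have $R^\sigma\ind_{A^\sharp}Z$. As $B^\sharp\subseteq Z$, we
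conclude that $Z\subseteq\acl(A^\sharp B^\sharp)$.
\end{proof}

\section{Interpretable groups in the pair}

We can now transfer the configuration of an interpretable group to the reduct.

\begin{prop}\label{P:cover}
Every interpretable group $G$ is the image of a definable group under a
definable homomorphism.
\end{prop}

\begin{proof}
Let $G$ be defined over $M_0$, and let $\alpha$, $\beta$, $\gamma$ be
independent generics of $G^0$ over $M_0$. Take $M_1$ as in
Section~\ref{S:sharp}, containing these data, with $\kappa>|M_0|+|T|$. The
four lines
\[
\{\alpha,\beta,\alpha\beta\},\quad\{\gamma,\alpha,\gamma\alpha\},\quad
\{\gamma,\alpha\beta,\gamma\alpha\beta\},\quad
\{\gamma\alpha,\beta,\gamma\alpha\beta\}
\]
form a group configuration in $T_P^{\eq}$ over $M_0$. For each of its six
points $\xi$, write $\xi^\sharp$ for $\ov{M_0\xi}^{\,\sharp}$, and let $Z$ be
the union of these six sets. The set
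$B=\acl(M_0^\sigma)=\acl(\ov{M_0}^{\,\sharp})$ is closed. By
Proposition~\ref{P:sharp}(2) and (4), the $\xi^\sharp$ form a group
configuration in $T$ over $B$, and they are pairwise $T_P$-independent over
$B$.

Fact~\ref{F:groups}(3) gives a set $B'\supseteq B$ with $B'\ind_BZ$, a
$*$-definable group of $T$ over $B'$, and elements $a$, $b$ of this group such
that $a$, $b$, $ab$ are $T$-interalgebraic over $B'$ with $\alpha^\sharp$,
$\beta^\sharp$, $(\alpha\beta)^\sharp$. We may assume that $B'$ is contained
in a model $M_2$ with $M_2\ind^P_BZ$. Indeed, take any model containing $B'$
and move it over $B$ to such a position. By Fact~\ref{F:pairs}(4) and
stationarity, this does not change the $T$-type of $B'$ over $BZ$.

The $\xi^\sharp$ remain pairwise $T_P$-independent over $M_2$. By
Proposition~\ref{P:sharp}(3), each $\xi$ is $T_P$-algebraic over $\xi^\sharp$.
In particular $\alpha\ind^P_BM_2$. Lemma~\ref{L:sigma}(2) gives
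$\alpha\ind^P_{M_0}B$, so $\alpha$ is generic in $G$ over $M_2$. Moreover
$\alpha\in\ov{M_2a}$. By Fact~\ref{F:groups}(1), we may replace $a$ and $b$ by
their images in a $T$-definable group $V$ over $M_2$, and still have
$\alpha\in\ov{M_2a}$. The elements $(a,\alpha)$, $(b,\beta)$ and
$(ab,\alpha\beta)$ of $V\times G$ are pairwise $T_P$-independent over $M_2$.

Lemma~\ref{L:stab} now gives a definable subgroup $S\le V\times G$ whose
projection $G_1$ to $G$ has finite index and whose projection to $V$ has
finite kernel. By Lemma~\ref{L:dcl}(2), we may identify $S$ with a group with
real universe. Shrinking $S$, we may assume that $G_1$ is normal in $G$, with
quotient $\Phi$. Embed $G$ in $G_1\wr\Phi$ by Remark~\ref{R:wreath}. Its
preimage under the surjection $S\wr\Phi\to G_1\wr\Phi$ is the required group.
\end{proof}

\begin{definition}\label{D:pres}
A \emph{presentation} consists of $T$-definable groups and homomorphisms
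\[
N\xrightarrow{\ \iota\ }V\xrightarrow{\ \rho\ }H,
\]
together with an action of $H$ on $N$ by automorphisms, such that
\begin{enumerate}
\item the groups $N$ and $H$, the action and $\partial=\rho\iota$ are over
$E$;
\item $\rho$ is surjective, and $\iota$ is injective on $N(E)$;
\item $\iota(\rho(v)\cdot n)=v\,\iota(n)\,v^{-1}$ for all $v\in V$ and
$n\in N$.
\end{enumerate}
Then $\iota(N(E))$ is a normal subgroup of $\rho^{-1}(H(E))$. The
interpretable group $\rho^{-1}(H(E))/\iota(N(E))$ is the \emph{group of the
presentation}.

A \emph{morphism} of presentations is a triple of $T$-definable homomorphisms
$N\to N'$, $V\to V'$ and $H\to H'$, the first and the last over $E$, which is
compatible with $\iota$, $\rho$ and the actions. It induces a definable
homomorphism between their groups.
\end{definition}

The axioms imply $\partial(h\cdot n)=h\,\partial(n)\,h^{-1}$. They also imply
$\partial(n)\cdot n'=nn'n^{-1}$, first on $E$-points and hence everywhere.
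That is, $\partial$ is a crossed module over $E$.

\begin{lemma}\label{L:pres}
Let $\Gamma$ be a definable subgroup of a $T$-definable group $V_0$. Let a
group $H_0$ act on a group $N$ by automorphisms, all over $E$. Let
$j\colon N(E)\to\Gamma$ and $\pi_0\colon\Gamma\to H_0(E)$ be definable
homomorphisms such that $j$ is injective and
\[
j(\pi_0(g)\cdot n)=g\,j(n)\,g^{-1}\qquad(g\in\Gamma,\ n\in N(E)).
\]
Take $V,H,\rho,p,r$ as in Proposition~\ref{P:subgroup}, and let $H$ act on $N$
through $r$. Then there is $\iota\colon N\to V$ completing these data to a
presentation, with $p\iota=j$ on $N(E)$. The group of this presentation is
definably isomorphic to $\Gamma/j(N(E))$.
\end{lemma}

\begin{proof}
Identify $\Gamma$ with $\rho^{-1}(H(E))$ by means of $p$, and extend $j$ to
$\iota\colon N\to V$ by Lemma~\ref{L:dense}(2). The restriction of $\rho\iota$
to $N(E)$ takes values in $H(E)$, so it extends to a homomorphism over $E$. By
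uniqueness, this extension is $\rho\iota$.

The elements $v\in V$ which satisfy condition (3) for all $n\in N$ form a
$T$-definable subgroup. If $v\in\Gamma$, the two sides of (3) are
$T$-definable homomorphisms of the variable $n$ which agree on $N(E)$, hence
on $N$. So this subgroup contains $\Gamma$, and equals $V$ by
Lemma~\ref{L:dense}(1).
\end{proof}

\begin{theorem}\label{T:main}
Let $T$ be a stable theory with elimination of imaginaries and without the
finite cover property. Up to definable isomorphism, the groups interpretable
in a model $(M,E)$ of $T_P$ are exactly the groups
\[
\rho^{-1}(H(E))\,/\,\iota(N(E))
\]
of presentations $N\xrightarrow{\iota}V\xrightarrow{\rho}H$. The presentation
and the isomorphism can be defined over any elementary substructure over which
the group is defined. If the group has a real universe, one can take $N=1$.
\end{theorem}

\begin{proof}
That given formulas define a presentation and an isomorphism of its group with
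$G$ is a first-order condition on their parameters. It therefore suffices to
work in our saturated model, with arbitrary parameters. The last assertion
follows from Propositions~\ref{P:embed} and~\ref{P:subgroup}.

Let $G$ be interpretable. By Propositions~\ref{P:cover} and~\ref{P:embed}, we
may write $G=\Gamma/K$, where $\Gamma$ is a definable subgroup of a
$T$-definable group $V_0$. Proposition~\ref{P:subgroup}, applied to $K$, gives
a definable homomorphism $\chi\colon K\to H_K(E)$ whose kernel $U_K$ is
$T$-definable. By the Baldwin--Saxl chain condition, there are
$g_1,\dots,g_m\in\Gamma$ with
\[
U_0:=\bigcap_{g\in\Gamma}gU_Kg^{-1}=\bigcap_{i\le m}g_iU_Kg_i^{-1}.
\]
The group $U_0$ is $T$-definable and normalised by $\Gamma$. It is the kernel
of the homomorphism $k\mapsto(\chi(g_i^{-1}kg_i))_{i\le m}$ from $K$ to
$H_K(E)^m$. Replace $V_0$ by the normaliser of $U_0$ modulo $U_0$, and
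$\Gamma$ and $K$ by their images. We now have a group $N$ over $E$ and a
definable isomorphism $j\colon N(E)\to K$.

Conjugation makes $\Gamma$ act definably on $N(E)$. By Remark~\ref{R:inE},
this action factors through a definable surjection
$\pi_0\colon\Gamma\to H_0(E)$, where $H_0$ acts on $N$ over $E$. The action of
$H_0$ is by automorphisms, since this holds on $E$-points.
Lemma~\ref{L:pres} gives a presentation of $\Gamma/K=G$.
\end{proof}

Homomorphisms also come from the reduct. In particular, any two presentations
of a group have a common refinement.

\begin{prop}\label{P:hom}
Let $\mathcal P$ and $\mathcal P'$ be presentations of $G$ and $G'$, and let
$f\colon G\to G'$ be a definable homomorphism. There are a presentation
$\mathcal P''$ of $G$ and morphisms
$\mathcal P\leftarrow\mathcal P''\to\mathcal P'$ which induce the identity of
$G$ and $f$, respectively.
\end{prop}

\begin{proof}
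Let $\Gamma\le V\times V'$ be the preimage of the graph of $f$. Apply
Lemma~\ref{L:pres} to the action of $H\times H'$ on $N\times N'$, taking for
$j$ and $\pi_0$ the restrictions of $\iota\times\iota'$ and $\rho\times\rho'$.
We obtain a presentation $\mathcal P''$ of the graph of $f$, hence of $G$. By
Lemma~\ref{L:dense}(1), the equalities $p\iota''=\iota\times\iota'$ and
$r\rho''=(\rho\times\rho')p$ hold everywhere. So $(\mathrm{id},p,r)$ is a
morphism $\mathcal P''\to\mathcal P\times\mathcal P'$, and we compose it with
the two projections.
\end{proof}

We now recover the decomposition of \cite[Th\'eor\`eme 3.5]{BMP}, without
moderation and without isogeny.

\begin{cor}\label{C:exact}
Every interpretable group $G$ fits in a definable exact sequence
\[
1\longrightarrow A(E)\longrightarrow U\longrightarrow G\longrightarrow
Q(E)\longrightarrow1,
\]
where $U$ is $T$-definable, $A$ and $Q$ are over $E$, and the image of $A(E)$
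is central in $U$. The same holds if $G$ is type-interpretable, with $A$ and
$U$ now $T$-type-definable, $Q$ a projective limit of $T$-type-definable
groups, and the parameters of $A$ and $Q$ in $E$.
\end{cor}

\begin{proof}
Given a presentation of $G$, put $A=\ker\partial$, $U=\ker\rho$ and
$Q=H/\partial(N)$. The map $\rho$ induces a surjection from $G$ to
$H(E)/\partial(N(E))=Q(E)$, whose kernel is the image of $U$. We have
$U\cap\iota(N(E))=\iota(A(E))$, and $U$ centralises $\iota(N)$ by
Definition~\ref{D:pres}(3).

If $G$ is type-interpretable, it is an intersection of definable subgroups of
an interpretable group. Take a presentation of the latter, and put
$K=\iota(N(E))$. Then $G=\Gamma/K$, where $\Gamma=\bigcap_{i\in I}\Gamma_i$
for definable subgroups $\Gamma_i$ of $\Gamma_0=\rho^{-1}(H(E))$, with
$0\in I$. By Proposition~\ref{P:subgroup}, choose definable homomorphisms
$\pi_i\colon\Gamma_i\to H_i(E)$ with $T$-definable kernels $U_i$, taking
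$\pi_0=\rho$. Put $U=\bigcap_iU_i\le\Gamma$.

For finite $J\subseteq I$, let $\pi_J=(\pi_i)_{i\in J}$. The quotient of the
type-definable group $\pi_J(\Gamma)$ by the definable group $\pi_J(K)$ is
$Q_J(E)$, for a group $Q_J$ which is $T$-type-definable over $E$. Let
$Q=\varprojlim Q_J$. By saturation, the map $\Gamma\to Q(E)$ is surjective
with kernel $UK$. Finally, $U\cap K=\iota(A(E))$ for a subgroup $A\le N$ which
is $T$-type-definable over $E$. It is central in $U$ because
$U\le\ker\rho$.
\end{proof}

\begin{cor}\label{C:simple}
An interpretable non-abelian definably simple group is definably isomorphic
either to a $T$-definable group or to the $E$-points of a group over $E$.
Likewise, an interpretable infinite field is definably isomorphic either to a
$T$-definable field or to the $E$-points of a field over $E$.
\end{cor}

\begin{proof}
In Corollary~\ref{C:exact}, the image of $U$ is $1$ or $G$. In the first case,
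$G\cong Q(E)$. In the second, since $G$ is centreless, the image of $A(E)$ is
the whole centre $Z(U)$, and $G\cong U/Z(U)$. For a field $L$, apply this to
the simple group $\mathrm{PSL}_2(L)$, which as a pure group interprets a field
definably isomorphic to $L$.
\end{proof}

In an algebraically closed field, definable groups are algebraic, and a
definable homomorphism is a morphism, after composition with a power of
Frobenius in positive characteristic. Twisting $V$ and then $H$ if necessary,
we obtain the statement announced in the introduction, which sharpens
\cite[Corollaire 3.6]{BMP}.

\begin{cor}\label{C:ACF}
Let $F\subsetneq K$ be algebraically closed fields. Every group interpretable
in $(K,F)$ is definably isomorphic to
\[
\{v\in V(K):\rho(v)\in H(F)\}\,/\,\iota(N(F))
\]
for some morphisms of algebraic groups $\iota\colon N\to V$ and
$\rho\colon V\to H$ over $K$, where $N$, $H$ and $\rho\iota$ are defined over
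$F$.
\end{cor}

\section{Three examples}

Our first example answers negatively the question raised before
\cite[Th\'eor\`eme 3.5]{BMP}, for generics of groups and hence for
imaginaries. Its theory has finite and definable Morley rank. So this
condition alone does not ensure moderation, contrary to what the discussion
there suggests.

Let $T$ be the theory of the group $(\mathbb Z/4\mathbb Z)^{(\omega)}$, with
its imaginary sorts. It is totally categorical, so it does not have the finite
cover property. The home sort eliminates quantifiers, and the algebraic
closure of a subset is the subgroup it generates. A global type is determined
by the finitely many equations $\sum n_ix_i=m$ which it contains, so its
canonical base lies in the home sort. Thus the home sort weakly eliminates
imaginaries. In the next statement and its proof, sums and products of sets
refer to the home sort.

\begin{prop}\label{P:nonmod}
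For this theory, the group $G=(M\times E)/\{(e,2e):e\in E\}$ is not moderate,
even after naming a model. More precisely, let $\alpha$ be generic in $G$ over
a small closed set $B$. Then there is no real tuple $a$ with
$\alpha\in\ov{Ba}$ and $a\ind^P_{B\alpha}E$.
\end{prop}

\begin{proof}
The element $\alpha$ is the class of a generic $(x,y)$ of $M\times E$ over
$B$. This means that $y\in E$ is $T$-generic over $B$ and $x$ is $T$-generic
over $BE$, since these conditions describe a complete translation-invariant
type. So the elements of $E\cap\acl_P(Bxy)$ in the home sort are those of
$E_B+\langle y\rangle$. If $e\in E$ is generic over $Bxy$, then $(x+e,y+2e)$
is another generic representing $\alpha$. Hence every element of the home sort
in $E\cap\ov{B\alpha}$ lies in
\begin{equation}\label{E:small}
(E_B+\langle y\rangle)\cap(E_B+\langle y+2e\rangle)=E_B+\langle2y\rangle .
\end{equation}

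Suppose that $\alpha\in\ov{Ba}$, and put $A=\acl_P(Ba)$. The element $z=2x-y$
and the coset $x+E$ are definable over $\alpha$. In particular $z\in A$. We
claim that $x\in A+E$. Otherwise $\tp(x/AE)$ is not algebraic, so it has
realisations in infinitely many cosets of $E$. By Fact~\ref{F:pairs}(2) they
all have the same $T_P$-type over $A$, which contradicts $x+E\in\ov A$.

Write $x=x'+e'$ with $x'\in A$ and $e'\in E$. Then $y'=2x'-z=y-2e'$ lies in
$A\cap E$. As $2y'=2y\notin E_B$, we have $y'\notin\ov{B\alpha}$ by
\eqref{E:small}. So $a$ is not independent from $E$ over $B\alpha$.
\end{proof}

\begin{example}\label{X:arity}
For type-interpretable groups, $Q$ cannot always have finite arity in
Corollary~\ref{C:exact}. First note that a definable homomorphism from a
$T$-type-definable group $U$ to a group in $E$ has finite image. Indeed, let
$u$ lie in the $T$-connected component of $U$, and let $x$ be $T$-generic in
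this component over $E$, $u$ and the parameters. Then $x$ and $ux$ have the
same $T_P$-type over $E$ and the parameters, so they have the same image.

Now let $T$ be the theory of a $\mathbb Q$-vector space with a strictly
decreasing chain of subspaces $(F_i)_{i<\omega}$, with its imaginary sorts.
Like every abelian structure, it is stable and does not have the finite cover
property. Let $G=\bigcap_i(E+F_i)$. Suppose that $U\to G\to Q(E)$ is exact,
with $U$ and $Q$ both $T$-type-definable of finite arity. The divisible group
$\bigcap_iF_i$ has finite, hence trivial, image in $Q(E)$. By compactness, so
does $G\cap F_i$ for some $i$. The image of $U$ therefore contains $F_i(E)$.
Then the composite $U\to G\to(M/F_{i+1})(E)$ has infinite image, a
contradiction.

The argument is not affected by finite kernels or subgroups of bounded index.
So infinite arity must also be allowed in the statements of \cite{BMP} on
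type-definable groups.
\end{example}

\begin{example}\label{X:fcp}
The assumption on the finite cover property cannot be dropped from
Theorem~\ref{T:main}. Consider a set $Y$ with a map $f\colon Y\to\mathbb Z^3$,
where $\mathbb Z$ is a pure set with all its elements named. Let the fibres
over the triples $(m,n,m+n)$ be finite, non-empty and of pairwise distinct
sizes, and let all other fibres be infinite. The theory of this structure is
$\omega$-stable with trivial forking, so it interprets no infinite group. In a
belle paire, however, a fibre is contained in $E$ exactly when it is finite.
Hence the pair defines the group $(\mathbb Z,+)$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Ba24} C. Bartnick, \emph{Stationarity and elimination of imaginaries
in stable and simple theories}, arXiv:2406.16586.

\bibitem{BY04} I. Ben-Yaacov, \emph{Lovely pairs of models: the non first
order case}, J. Symbolic Logic \textbf{69} (2004), 641--662.

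\bibitem{BPV} I. Ben-Yaacov, A. Pillay and E. Vassiliev, \emph{Lovely pairs of
models}, Ann. Pure Appl. Logic \textbf{122} (2003), 235--261.

\bibitem{BMP} T. Blossier and A. Martin-Pizarro, \emph{De beaux groupes},
Confluentes Math. \textbf{6} (2014), 29--39. We refer to the version
arXiv:1306.5849.

\bibitem{BMPW15} T. Blossier, A. Martin-Pizarro and F. O. Wagner,
\emph{G\'eom\'etries relatives}, J. Eur. Math. Soc. \textbf{17} (2015),
229--258.

\bibitem{BMPW16} T. Blossier, A. Martin-Pizarro and F. O. Wagner, \emph{\`A la
recherche du tore perdu}, J. Symbolic Logic \textbf{81} (2016), 1--31;
arXiv:1211.7235.

\bibitem{Hr86} E. Hrushovski, \emph{Contributions to stable model theory},
Ph.D. thesis, University of California, Berkeley, 1986.

\bibitem{Hr90} E. Hrushovski, \emph{Unidimensional theories are superstable},
Ann. Pure Appl. Logic \textbf{50} (1990), 117--138.

\bibitem{HRK} E. Hrushovski and S. Rideau-Kikuchi, \emph{Valued fields,
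metastable groups}, Selecta Math. \textbf{25} (2019), article 47.

\bibitem{Ke64} H. J. Keisler, \emph{Complete theories of algebraically closed
fields with distinguished subfields}, Michigan Math. J. \textbf{11} (1964),
71--81.

\bibitem{KK} M. Krasner and L. Kaloujnine, \emph{Produit complet des groupes
de permutations et probl\`eme d'extension de groupes III}, Acta Sci. Math.
(Szeged) \textbf{14} (1951), 69--82.

\bibitem{Pi96} A. Pillay, \emph{Geometric stability theory}, Oxford Logic
Guides 32, Oxford University Press, 1996.

\bibitem{Pi97} A. Pillay, \emph{Some foundational questions concerning
differential algebraic groups}, Pacific J. Math. \textbf{179} (1997),
179--200.

\bibitem{Pi07} A. Pillay, \emph{Imaginaries in pairs of algebraically closed
fields}, Ann. Pure Appl. Logic \textbf{146} (2007), 13--20.

\bibitem{PV04} A. Pillay and E. Vassiliev, \emph{Imaginaries in beautiful
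pairs}, Illinois J. Math. \textbf{48} (2004), 759--768.

\bibitem{Po83} B. Poizat, \emph{Paires de structures stables}, J. Symbolic
Logic \textbf{48} (1983), 239--249.

\bibitem{Po87} B. Poizat, \emph{Groupes stables}, Nur al-Mantiq wal-Ma'rifah,
1987.

\bibitem{Zh26} Z. Zhu, \emph{Rank and independence of imaginaries in proper
pairs of ACF}, arXiv:2603.03518.

\bibitem{Zi06} M. Ziegler, \emph{A note on generic types}, preprint, 2006.

\end{thebibliography}

\end{document}
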